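\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,scale={.75,.8}]{geometry}
\newcommand{\M}{\mathcal{M}}
\newcommand{\me}[1]{\langle #1\rangle_X}
\newcommand{\sla}[1]{\rlap{$/$}#1}

\begin{document}

\begin{center}
{\Large\bf Necessary and sufficient conditions for the Higgs-radion
similarity and its breakdown in flavour-changing decays\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The radion of stabilized brane world models interacts with matter through the
trace of the energy-momentum tensor. In the Standard Model its amplitudes are
known to repeat those of the Higgs boson, apart from the anomaly and a rescaled
triple coupling. We determine when this similarity holds. For any compact gauge
group, any fermion content and any two-derivative scalar sector, it holds in all
tree-level processes if and only if the scalar manifold is a cone with the Higgs
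field as its radius, the fermion masses are proportional to the radius, and the
gauge kinetic functions are independent of it. We find all the potentials for
which no coupling needs rescaling and treat any number of radions. In
renormalizable models without singlet scalars, the radion is equivalent to a
Higgs-portal scalar through $\ell$ loops if and only if all the beta functions
of dimensionless couplings vanish through that order. In the Standard Model the
Yukawa part of the anomaly cancels the $b\to s$ Higgs penguin of a light radion,
and the cancellation persists to all orders. The lowest-order $b\to s\,r$ rate
is less than $10^{-6}$ of its Higgs-like value.
\end{abstract}

\section{Introduction}

In the Randall-Sundrum model \cite{RS} with a stabilized extra dimension
\cite{GW,DFGK}, fluctuations of the distance between the branes give a massive
scalar, the radion, which can be the lightest new particle \cite{GW2,CGK}.
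Fields confined to our brane feel it through the induced metric
$\Omega^2\eta_{\mu\nu}$, where $\Omega=1+r/\Lambda_r+\dots$ To first order,
\begin{equation}
L_{int}=-\frac{r}{\Lambda_r}\,T,\qquad T\equiv T^\mu_\mu .
\label{Lint}
\end{equation}
On the mass shell the couplings to fermion and vector boson pairs are those of
the Standard Model (SM) Higgs boson times $v/\Lambda_r$. Radion rates are
therefore commonly obtained from Higgs rates, with anomalous gluon and photon
vertices added \cite{GRW,Bmix}.

Off the mass shell the Feynman rules of the two particles differ. Boos,
Keizerov, Rakhmetov and Svirina \cite{B1} proved that the difference cancels for
a fermion line or loop emitting one radion and any number of gauge bosons. They
later included Higgs bosons \cite{B2} and found that the triple Higgs coupling
must then be multiplied by
\begin{equation}
\xi=1+\frac{m_r^2-m_h^2}{3m_h^2}.
\label{xi}
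\end{equation}
The anomaly and the production of several radions were left aside. Burrage,
Copeland, Millington and Spannowsky \cite{BCMS} used a Weyl rescaling to show
that a scalar coupled in this way is classically equivalent to a Higgs-portal
scalar. The resemblance between a dilaton and the Higgs boson has also been
studied in effective theories \cite{GGS,AJM}, and the all-order form of the
anomaly is known \cite{ACD,JO,FGS,BKRV}. These works derive the similarity from a
given Lagrangian. To our knowledge, the converse problem of finding all the
Lagrangians that have this property has not been solved.

The purpose of this paper is to solve it for gauge theories with an arbitrary
two-derivative scalar sector, and to find what remains of the similarity in
loops. The main tool is a lemma which allows one to pass from the vanishing of
matrix elements at a \emph{single} value of the radion mass to the vanishing of
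an operator. It gives necessary and sufficient conditions both at the tree level
and, for renormalizable models, at each loop order.

The loop corrections to the similarity need not be small. Constraints on a light
radion or dilaton from $B$ and $K$ decays have been derived from the
flavour-changing vertex of the Higgs boson \cite{GNST}. We show that for the
interaction (\ref{Lint}) this vertex is cancelled.

We start with the process $ZZ\to rh$, which shows how the similarity can fail.
We then treat general tree-level amplitudes, several radions, loops and
flavour-changing decays. The lemma is proved in Appendix~1, and the one-loop
$b\to s\,r$ amplitude is obtained in Appendix~2.

\section{The process $ZZ\to rh$ as a simple example}
\label{sec:example}

Take one scalar with arbitrary couplings $f$, $b$, $\lambda_3$:
\begin{equation}
L=\frac12(\partial h)^2-\frac12m_h^2h^2-\frac{\lambda_3}{6}h^3
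-\frac14Z_{\mu\nu}Z^{\mu\nu}
+\frac12m_Z^2Z_\mu Z^\mu\Big(1+\frac{2h}{f}+\frac{b\,h^2}{f^2}\Big).
\end{equation}
From (\ref{Lint}), the $rZZ$ and $rhZZ$ vertices are
$2m_Z^2\eta^{\mu\nu}/\Lambda_r$ and $4m_Z^2\eta^{\mu\nu}/(f\Lambda_r)$, with the
factor $i$ omitted. For an on-shell radion and incoming Higgs momenta $p_1,p_2$,
the $rhh$ vertex is
\begin{equation}
-\frac{2p_1\cdot p_2+4m_h^2}{\Lambda_r}
=\frac{(p_1^2-m_h^2)+(p_2^2-m_h^2)-(m_r^2+2m_h^2)}{\Lambda_r}.
\end{equation}

We compare $ZZ\to rh$ with $ZZ\to hh$ at the same momenta. The $Z$-exchange
diagrams agree up to the factor $f/\Lambda_r$. Denote their contribution to
$f\M_h$ by $\M_Z$, and put $C=2m_Z^2\,\varepsilon_1\cdot\varepsilon_2/f$. Adding
the contact and the $s$-channel diagrams gives
\begin{equation}
\Lambda_r\M_r=\M_Z+C\Big[2-1+\frac{m_r^2+2m_h^2}{s-m_h^2}\Big],\qquad
f\M_h=\M_Z+C\Big[b+\frac{f\lambda_3}{s-m_h^2}\Big].
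\end{equation}
The pole terms can always be matched by changing the triple coupling. For the SM
values $f=v$, $\lambda_3=3m_h^2/v$, the required factor is (\ref{xi}). The
constant terms agree only if $b=1$, that is, if the $Z$ mass is proportional to
$f+h$ to this order. Processes with more particles impose further conditions,
and we now find all of them.

\section{Conditions for the cancellations in tree-level amplitudes}
\label{sec:tree}

Consider real scalars $\phi^i$, gauge fields of a compact group and left-handed
fermions $\psi$, with
\begin{equation}
\begin{split}
L={}&\frac12G_{ij}D_\mu\phi^iD^\mu\phi^j-V
-\frac14k_{ab}F^a_{\mu\nu}F^{b\,\mu\nu}
-\frac14\tilde k_{ab}F^a_{\mu\nu}\tilde F^{b\,\mu\nu}\\
&+i\psi^\dagger\bar\sigma^\mu D_\mu\psi-\frac12(\psi^TM\psi+h.c.),
\end{split}
\label{Lgen}
\end{equation}
minimally coupled to the induced metric. Here $G,V,k,\tilde k,M$ are arbitrary
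analytic functions of $\phi$ compatible with gauge invariance, and $G$ and $k$
are positive. The group acts on the scalars by isometries of $G$ and on the
fermions linearly. The vacuum $\phi_0$ is a minimum of $V$, with $V(\phi_0)=0$.
All statements refer to a neighbourhood of its gauge orbit.

We use the unitary gauge $\phi=\exp_{\phi_0}\varphi$, where $\exp$ is the
geodesic map of $G$ and the tangent vector $\varphi$ is orthogonal to the orbit.
Its components $\varphi^\alpha$ in an orthonormal basis of mass eigenstates are
the physical scalars, with masses $m_\alpha$. The unbroken group rotates
$\varphi$. By the slice theorem \cite{Bredon}, any function of $\varphi$
invariant under these rotations extends uniquely to a gauge-invariant function
of $\phi$. Two such functions are $\varphi^2=\varphi^\alpha\varphi^\alpha$ and
the Higgs field $h$, by which we mean one of the $\varphi^\alpha$ that is
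invariant under the unbroken group.

Let $X$ be any set of $n\ge2$ on-shell particles with incoming momenta $p_j$ and
total momentum $q$, where $q^2=m_r^2>0$. For $n=2$ we allow complex momenta, as
is usual for three-point amplitudes. Denote by $\me{O}$ the connected tree-level
matrix element of a gauge-invariant operator. It is found by evaluating $O$ on
the perturbative solution of the field equations \cite{BB}, so these equations
may be used inside it. The amplitudes to be compared are
\begin{equation}
\M_r(X)=-\frac{1}{\Lambda_r}\me{T},\qquad \M_h(X)=\me{(\Box+m_h^2)h}.
\end{equation}
The second one is the amputated Higgs amplitude at $q^2=m_r^2$.

We say that the \emph{similarity holds} if there are a constant $f>0$ and a real,
analytic, gauge-invariant function $P(\phi)=O(\varphi^2)$ such that
\begin{equation}
\Lambda_r\M_r(X)=f\M_h(X)-\me{P}\qquad\text{for all }X.
\label{sim}
\end{equation}
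The function $P$ permits any change of the non-derivative scalar vertices at
which the particle is emitted, so it generalizes (\ref{xi}). The similarity is
\emph{exact} if $m_r=m_h$ and $P=0$.

All the operators we need have the form
\begin{equation}
O=\frac12A_{ij}D_\mu\phi^iD^\mu\phi^j+U
+\frac14E_{ab}F^aF^b+\frac14\tilde E_{ab}F^a\tilde F^b
+\frac12(\psi^TN\psi+h.c.),
\label{class}
\end{equation}
with coefficients analytic in $\phi$. In the metric $\Omega^2\eta_{\mu\nu}$ the
gauge, scalar and fermion kinetic terms of (\ref{Lgen}) acquire the factors
$1$, $\Omega^2$, $\Omega^3$, and the terms $V$ and $M$ acquire $\Omega^4$. The
Dirac equation turns the fermion kinetic term into the mass term. Hence
\begin{equation}
T\simeq-G_{ij}D_\mu\phi^iD^\mu\phi^j+4V+\frac12(\psi^TM\psi+h.c.),
\label{T}
\end{equation}
where $\simeq$ means equality on the field equations. For any gauge-invariant
function $K(\phi)$, with gradient $\zeta=G^{ij}K_{,j}\,\partial_i$, the chain
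rule and the scalar field equation give
\begin{equation}
\begin{split}
\Box K\simeq{}&\nabla_i\nabla_jK\,D_\mu\phi^iD^\mu\phi^j-\zeta V
-\frac14(\zeta k_{ab})F^aF^b-\frac14(\zeta\tilde k_{ab})F^a\tilde F^b\\
&-\frac12\big(\psi^T(\zeta M)\psi+h.c.\big).
\end{split}
\label{boxK}
\end{equation}

Now choose
\begin{equation}
K=fh+\frac12\varphi^2,\qquad
\Delta=T+f(\Box+m_h^2)h+\frac12(\Box+m_r^2)\varphi^2 .
\label{K}
\end{equation}
The last term of $\Delta$ does not contribute at $q^2=m_r^2$, because
$\me{\varphi^2}$ has no pole in $q^2$. Therefore, in every model and for every
process,
\begin{equation}
\Lambda_r\M_r(X)=f\M_h(X)-\me{\Delta}.
\label{master}
\end{equation}
By (\ref{T}) and (\ref{boxK}), $\Delta$ reduces to the form (\ref{class}) with
\begin{equation}
\begin{gathered}
A=2(\nabla\nabla K-G),\quad E=-\zeta k,\quad \tilde E=-\zeta\tilde k,\quad
N=M-\zeta M,\\
U=4V-\zeta V+fm_h^2h+\tfrac12m_r^2\varphi^2 .
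\end{gathered}
\label{coef}
\end{equation}

Thus (\ref{sim}) states that all matrix elements of $\Delta-P$ vanish at
$q^2=m_r^2$. This alone does not make an operator vanish, as the last term in
(\ref{K}) shows. What is needed is the following statement, proved in
Appendix~1.

\medskip\noindent
{\bf Lemma.} {\it Let $O$ be a Hermitian gauge-invariant operator of the form
(\ref{class}). Suppose that (a) $U=O(\varphi^2)$, and (b)
$A_{ij}\dot\phi^i\dot\phi^j=0$ along every geodesic
$\phi(t)=\exp_{\phi_0}(t\varphi)$. If $\me{O}=0$ for all $X$ at one value
$q^2=m_r^2>0$, then $A$, $U$, $E$, $\tilde E$ and $N$ vanish identically.}
\medskip

The choice (\ref{K}) ensures both assumptions for $\Delta-P$. The linear part of
$\zeta V$ is $fm_h^2h$, which gives (a). Along the geodesic
$K=fth+t^2\varphi^2/2$, so
$\nabla_i\nabla_jK\,\dot\phi^i\dot\phi^j=\varphi^2=G_{ij}\dot\phi^i\dot\phi^j$,
which gives (b). Hence the similarity implies
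\begin{equation}
\nabla_i\nabla_jK=G_{ij},\qquad \zeta k=\zeta\tilde k=0,\qquad \zeta M=M,
\qquad P=U.
\label{cond}
\end{equation}
By (\ref{master}), these conditions are also sufficient.

The first equation in (\ref{cond}) is the standard characterization of a cone
\cite{GR}. Indeed, it makes $|\zeta|^2-2K$ constant, and the constant is $f^2$.
The function $\rho=\sqrt{f^2+2K}$ therefore has unit gradient. Choose the other
coordinates $\theta$ to be constant along its gradient lines. Then
$\zeta=\rho\,\partial_\rho$, and the gauge group, which preserves $\rho$ and
$\zeta$, acts only on $\theta$. The Lie derivative of $G$ along $\zeta$ is $2G$,
so (\ref{cond}) gives
\begin{equation}
G=d\rho^2+\rho^2\gamma(\theta),\qquad k=k(\theta),\qquad
\tilde k=\tilde k(\theta),\qquad M=\rho\,Y(\theta),
\label{cone}
\end{equation}
with a metric $\gamma$ on the base of the cone and $\rho=f+h+O(\varphi^2)$.

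Conversely, suppose that (\ref{cone}) holds with such a gauge-invariant $\rho$.
Then $(\rho^2-f^2)/2$ has Hessian $G$. Along $\exp_{\phi_0}(t\varphi)$ it starts
from zero with slope $fh$ and has constant second derivative $\varphi^2$. It
therefore equals $K$, and (\ref{cond}) follows, with
\begin{equation}
P=4V-\rho\,\partial_\rho V+\frac12m_h^2(\rho^2-f^2)
+\frac12(m_r^2-m_h^2)\varphi^2 .
\label{P}
\end{equation}
For $m_r=m_h$, the condition $P=0$ is a linear differential equation in $\rho$.
Its general solution is
\begin{equation}
V=\frac{m_h^2}{8f^2}(\rho^2-f^2)^2+\rho^4W(\theta),
\label{V}
\end{equation}
where $W$ and its first derivatives vanish at the vacuum. We have obtained the
main result.

\medskip\noindent
{\it In the model (\ref{Lgen}) the similarity holds if and only if the model has
the form (\ref{cone}) with a gauge-invariant radius $\rho=f+h+O(\varphi^2)$. The
change of the scalar vertices is then unique and is given by (\ref{P}). At
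$m_r=m_h$ the similarity is exact if and only if, in addition, the potential has
the form (\ref{V}).}
\medskip

Since (\ref{cone}) does not contain $m_r$, similarity at one radion mass implies
similarity at all masses. We list some special cases.

In the SM, $\rho^2=2H^\dagger H$, $f=v$ and $W=0$, so that
$P=(m_r^2-m_h^2)h^2/2$. This is the rescaling (\ref{xi}). The tree-level results
of \cite{B1,B2} follow, with any number of fermion lines and boson
self-interactions.

If $h$ is the only physical scalar, the similarity requires all fermion and
vector masses to be proportional to $1+h/f$, and it forbids the vertices
$h^nFF$ and $h^nF\tilde F$. Exact similarity also requires
$V=\frac12m_h^2h^2(1+h/2f)^2$. The infinitely many Higgs couplings are thus
reduced to one parameter. The dilaton couplings to masses \cite{GGS,AJM} are the
only possible ones.

Equation (\ref{cond}) implies $R_{ijkl}\zeta^l=0$. The similarity therefore
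fails, for every $f$ and $P$, in the minimal composite Higgs model, whose scalar
manifold is the sphere $SO(5)/SO(4)$.

In the two-Higgs-doublet model $G$ is flat, and gauge invariance puts the apex
of the cone at the origin. The similarity holds precisely when $h$ is aligned
with the vacuum expectation value. It is exact precisely when the quadratic part
of the potential is proportional to $H_1^\dagger H_1+H_2^\dagger H_2$.

\section{Generalization to several radions}

The conditions (\ref{cone}) and (\ref{V}) came from one-radion amplitudes, but
they also control amplitudes with $n_r$ radions at the leading order
$\Lambda_r^{-n_r}$. At this order $\Omega$ is an external field obeying the
radion's own equation of motion. As in \cite{BCMS}, we rescale
$\rho\to\rho/\Omega$ and $\psi\to\Omega^{-3/2}\psi$, which leaves on-shell
amplitudes unchanged. The factor $\Omega$ remains only in the kinetic term of
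$\rho$ and in the first term of (\ref{V}). After an integration by parts,
\begin{equation}
L_\Omega=L+\frac12J\rho^2-\frac{m_h^2f^2}{8}(\Omega^4-1),\qquad
J=\frac{\Box\Omega}{\Omega}+\frac{m_h^2}{2}(\Omega^2-1).
\end{equation}
Put $\rho=f\Omega+\eta$. The only term of $L$ linear in the fluctuations is
$-f\Omega J\eta$, and it is cancelled by the cross term of $J\rho^2/2$. Hence,
for any function $\Omega(r)$ and any radion potential, the radion background
acts as the Higgs background $h=f(\Omega-1)$ together with one extra vertex,
$J\eta^2/2$.

The equation $J=0$ is the field equation of this Higgs background. It is also
the equation of a canonically normalized radion with $\Omega=1+r/\Lambda_r$ and
the potential $\frac12m_h^2r^2(1+r/2\Lambda_r)^2$. In that case the two
perturbative backgrounds coincide under $h=fr/\Lambda_r$, and the extra vertex
vanishes. For every $n_r$ and every $X$, at the leading order,
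\begin{equation}
\M(r^{n_r},X)=\Big(\frac{f}{\Lambda_r}\Big)^{n_r}\M(h^{n_r},X).
\end{equation}

\section{Generalization to the loop case}
\label{sec:loop}

Let the model now be renormalizable, free of gauge anomalies and without
gauge-singlet scalars. We assume that it is renormalized covariantly in the
induced metric, which defines (\ref{Lint}) beyond the tree level. We use the
trace identity \cite{ACD,JO,FGS,BKRV}, valid between physical states to all
orders:
\begin{equation}
T=\mathcal{B}+[O_3]+\Box[O_2],\qquad
\mathcal{B}=\sum_I\beta^I\Big[\frac{\partial L}{\partial g^I}\Big].
\label{anomaly}
\end{equation}
The brackets denote renormalized operators. The operators $O_3$ and $O_2$ are
gauge invariant, contain no derivatives, and have dimension at most three and
two. The $g^I$ are all the dimensionless couplings, with the gauge couplings
placed in front of the kinetic terms. The $\beta^I$ are their beta functions,
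with divergences of flavour currents absorbed (they are called $B^I$ in
\cite{JO,FGS,BKRV}). At one loop they are the ordinary beta functions.

To compare with the Higgs boson at $q^2=m_r^2$ in a gauge-invariant way, we take
a \emph{portal scalar}. This is a singlet $S$ of mass $m_r$ with the coupling
$-S[O_S]/\Lambda_r$, treated to first order, where $O_S$ is any Hermitian
gauge-invariant operator of dimension at most three. Its coefficients may be
adjusted at each loop order. In the SM, $O_S\propto H^\dagger H$ up to a
constant, and $S$ is the usual scalar mixed with the Higgs boson. We take
$m_r\ne m_\alpha$ and use the same infrared regulator for both particles.

The difference between the two sets of amplitudes is given by the matrix
elements of
\begin{equation}
\mathcal{D}=\mathcal{B}+[O_3]-m_r^2[O_2]-[O_S].
\end{equation}
If all $\beta^I$ vanish through $\ell$ loops, the choice $O_S=O_3-m_r^2O_2$
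removes the difference to this order.

Conversely, suppose that the amplitudes agree through $\ell$ loops for some
$O_S$. Drop the constant in $\mathcal{D}$ and expand its coefficients in loops.
Assume that there is a first non-zero term $\mathcal{D}_j$ with $j\le\ell$. At
order $j$ the matrix elements of $\mathcal{D}$ are the tree-level matrix
elements of $\mathcal{D}_j$, which must therefore vanish. This operator has the
form (\ref{class}) with $A=0$, but its $U$ may contain a linear term
$u_\alpha\varphi^\alpha$. Define
\begin{equation}
K'=\sum_\alpha\frac{u_\alpha\varphi^\alpha}{m_r^2-m_\alpha^2},\qquad
O=\mathcal{D}_j-(\Box+m_r^2)K'.
\end{equation}
The function $K'$ is invariant, since the mass matrix commutes with the unbroken
group. The subtracted term does not contribute at $q^2=m_r^2$, where $\me{K'}$
is finite. After reduction by (\ref{boxK}), $O$ has no linear term and has
$A=-2\nabla\nabla K'$. Condition (b) holds because $K'$ is linear along the
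geodesics.

The lemma now gives $O=0$. In particular $\nabla\nabla K'=0$, so the gradient of
$K'$ is a constant gauge-invariant vector in the flat scalar space. There are no
singlets, hence $K'=0$. Then $\mathcal{D}_j=0$, a contradiction. All
coefficients of $\mathcal{D}$ thus vanish through order $\ell$, and those of the
dimension-four operators are the $\beta^I$.

\medskip\noindent
{\it The radion amplitudes coincide through $\ell$ loops with those of a portal
scalar if and only if all $\beta^I$ vanish through $\ell$ loops.}
\medskip

In the SM, no part of $\mathcal{B}$ can therefore be absorbed in a mixing angle.
The usual gluon and photon vertices are only a part of it. The electroweak,
quartic and Yukawa terms are observable as well, and the last of these can be as
large as the whole Higgs-like amplitude, as we now show.

\section{Cancellation of the Higgs penguin in flavour-changing decays}

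For external momenta much smaller than $m_W$, the $t$--$W$ loop generates the
vertex \cite{WY,KNN}
\begin{equation}
L_{hsb}=\kappa\,\frac{h}{v}\,m_b\,\bar s_Lb_R+h.c.,\qquad
\kappa=\frac{3m_t^2}{16\pi^2v^2}V_{ts}^*V_{tb},
\label{penguin}
\end{equation}
where $m_s$ is neglected and the tree-level coupling is $-(h/v)m_f\bar ff$. The
non-anomalous part of (\ref{anomaly}) gives a light radion the same vertex with
$h/v\to r/\Lambda_r$. This is the vertex used in \cite{GNST}.

At the same order $\mathcal{B}$ also changes flavour. For
$L\supset-\bar Q_LY_dHd_R-\bar Q_LY_u\tilde Hu_R$, the one-loop beta function is
\cite{MV}
\begin{equation}
16\pi^2\beta_{Y_d}=\Big[\frac32\big(Y_dY_d^\dagger-Y_uY_u^\dagger\big)
+c_0\Big]Y_d ,
\end{equation}
where $c_0$ is proportional to the unit matrix. In the mass basis of the down
quarks, the top contribution to $(Y_uY_u^\dagger)_{sb}$ is
$2m_t^2V_{ts}^*V_{tb}/v^2$. Therefore
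\begin{equation}
\mathcal{B}\supset-\frac{v}{\sqrt2}(\beta_{Y_d})_{sb}\,\bar s_Lb_R
=\kappa\,m_b\,\bar s_Lb_R .
\end{equation}
The anomalous vertex $-r\mathcal{B}/\Lambda_r$ is equal and opposite to the
Higgs-like one. The same happens for $b\to d$ and $s\to d$.

This cancellation holds to all orders. Expand the amplitudes of the light
particles in the heavy masses $m_W\sim m_Z\sim m_h\sim m_t$. At each loop order
the expansion is generated by a local effective Lagrangian \cite{Smirnov}, which
inherits covariance in the induced metric $g_{\mu\nu}$. Its terms of dimension
at most four containing down-type quarks are
\begin{equation}
\sqrt{-g}\,\big[\bar d_LZ_L\,i\gamma^\mu D_\mu d_L
+\bar d_RZ_R\,i\gamma^\mu D_\mu d_R-(\bar d_L\Sigma\, d_R+h.c.)\big].
\label{eff}
\end{equation}
The flavour matrices $Z_L$, $Z_R$, $\Sigma$ are constant, and no other such term
exists, because a non-constant covariant scalar or vector built from the metric
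contains at least two derivatives. A constant transformation of the fields makes
(\ref{eff}) diagonal for all $\Omega(x)$ at once.

Flavour can thus change only through operators of higher dimension. Those of
dimension five flip chirality and carry a down-type quark mass. Hence every
flavour-changing term is of order $1/m_W^2$ or smaller, up to logarithms,
whereas $\kappa$ is of order $m_W^0$. The argument does not apply to the Higgs
boson, for which $Z_L$ depends on $\ln(v+h)$. It is the flavour analogue of the
known cancellation between heavy-particle loops and the anomaly in the
two-photon vertex (see, e.g., \cite{Shtanov}).

The first surviving term can be extracted from the flavour-changing graviton
vertex, which Degrassi, Gabrielli and Trentadue \cite{DGT} computed and applied
to spin-2 particles. Its trace, taken in Appendix~2, contains no term of the
form (\ref{penguin}), which checks the cancellation independently. At one loop
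the ratio of the full amplitude to the Higgs-like one is
\begin{equation}
\left|\frac{\M(b\to s\,r)}{\M_{\text{Higgs-like}}}\right|
=\frac{\big|m_r^2(3\bar g_b-2\bar g_a)-4m_b^2\,\bar g_a\big|}{6m_t^2}
\approx\frac{0.46\,m_b^2+0.32\,m_r^2}{m_t^2}.
\label{ratio}
\end{equation}
The functions $\bar g_{a,b}$ are given in Appendix~2, and the numbers refer to
$m_t=2m_W$, which is close to the running top mass. The ratio is below $10^{-3}$
for all $m_r<m_b$, so the rate is below $10^{-6}$ of the Higgs-like rate.

Bounds based on (\ref{penguin}) therefore do not apply to a radion coupled as in
(\ref{Lint}). New bounds would require QCD corrections and hadronic matrix
elements of the four-quark operators, which have the same power suppression and
which we have not computed. Models with SM fields in the bulk, including those
with the model-dependent couplings allowed in \cite{GNST}, have interactions
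beyond (\ref{Lint}) and need a separate analysis.

\section{Conclusions}

We have found all the models of the form (\ref{Lgen}) in which the tree-level
amplitudes of the radion repeat those of a Higgs boson up to a change of the
scalar self-couplings. They are the cones (\ref{cone}), and the change is given
by (\ref{P}). The similarity is exact only for the potentials (\ref{V}), and in
these models it extends to any number of radions with a Higgs-like radion
potential. The tree-level cancellations of \cite{B1,B2} correspond to the flat
cone with one physical scalar.

In renormalizable models without singlet scalars, the radion is equivalent to a
portal scalar at a given loop order exactly when all the beta functions of the
dimensionless couplings vanish to that order. In the SM the Yukawa beta function
removes the leading flavour-changing vertex of a light radion. Its production in
rare $B$ and $K$ decays cannot be obtained by rescaling the Higgs results.

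The proofs use only the coupling through the metric $\Omega^2\eta_{\mu\nu}$, so
they also apply to the scalars of scalar-tensor and $f(R)$ gravity.

\section{Appendix 1}
\textbf{Proof of the lemma.}

In the unitary gauge
$D_\mu\phi=(D_\mu\varphi)^\alpha e_\alpha+W^{\hat a}_\mu t_{\hat a}$. Here
$e_\alpha=\partial\phi/\partial\varphi^\alpha$, the $t_{\hat a}$ are the Killing
vectors of the broken generators, the $W^{\hat a}$ are the massive vector
fields, and $D_\mu\varphi$ contains only massless gauge fields. The vectors
$e_\alpha,t_{\hat a}$ form a basis, in which $A$ has components
$A_{\alpha\beta}$, $A_{\alpha\hat a}$, $A_{\hat a\hat b}$. We take all fields in
their mass bases.

Suppose that $O\neq0$. Let $n$ be the smallest integer such that $U$ has a
non-zero Taylor term of degree $n$ in $\varphi$, or one of $A,E,\tilde E,N$ has
such a term of degree $n-2$. By (a), $n\ge2$. No term of $O$ has fewer than $n$
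fields, so its $n$-particle matrix elements consist of the contact vertex alone.
We show that all the Taylor coefficients in this vertex vanish, which
contradicts the choice of $n$.

\emph{Kinematics.} For $n=2$ choose linearly independent complex $p_1,p_2$ with
the required scalar products. This is possible for any masses. For $n\ge3$
choose a generic real point of the process $1+2\to3+\dots+n+r$ above threshold.
At this point and near it, no internal line is on shell and no two of
$p_1,\dots,p_n,q$ are parallel. Non-parallel timelike or null vectors are never
orthogonal, so $p_j\cdot p_k\ne0$ for $j\ne k$. Two deformations preserve all the
mass-shell conditions and $q^2$:
\begin{itemize}
\item[(I)] one momentum $p_j$ varies, with $\delta p_j$ anywhere in the
two-dimensional plane $\Pi_j$ orthogonal to $p_j$ and $q$;
\item[(II)] two momenta vary, with $\delta p_k=-\delta p_l$ any vector
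orthogonal to $p_k$ and $p_l$.
\end{itemize}
In each case the two constraints have independent gradients, so these vectors
are tangent to actual curves of allowed momenta.

\emph{$n$ scalars.} The vertex is $u-\sum_{k<l}c_{kl}\,p_k\cdot p_l$. Here $u$
is the derivative of $U$ with respect to all $n$ fields, and $c_{kl}=c_{lk}$ is
the derivative of $A_{\alpha_k\alpha_l}$ with respect to the other $n-2$ fields,
both at $\varphi=0$. For $n\ge3$, deformation (II) shows that
\begin{equation}
\sum_{j\ne k,l}(c_{kj}-c_{lj})\,p_j\in\mathrm{span}(p_k,p_l)
\end{equation}
throughout a neighbourhood of the chosen point. Applying (I) gives
$(c_{kj}-c_{lj})\Pi_j\subset\mathrm{span}(p_k,p_l)$. If $c_{kj}\ne c_{lj}$, the
two planes coincide and $p_k\cdot p_j=0$, which is false. So all the $c_{kl}$
are equal, and the tensor
$\partial_{\alpha_3}\cdots\partial_{\alpha_n}A_{\alpha_1\alpha_2}(0)$ is totally
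symmetric. For $n=2$ it is symmetric automatically. Condition (b) reads
$A_{\alpha\beta}(\varphi)\varphi^\alpha\varphi^\beta=0$, so the contraction of
this tensor with $n$ copies of any $\varphi$ is zero. A symmetric tensor with
this property vanishes. Then $u=0$ as well.

\emph{One massive vector and $n-1$ scalars.} Let the vector have momentum $p_n$.
The vertex is proportional to $\varepsilon\cdot\sum_{j<n}c_jp_j$, where $c_j$ is
the derivative of $A_{\alpha_j\hat a}$ with respect to the other scalars. It
vanishes for all $\varepsilon\perp p_n$, so $\sum_{j<n}c_jp_j$ is a multiple of
$p_n$. For $n=2$ this gives $c_1=0$. For $n\ge3$, deformation (I) places
$c_j\Pi_j$ inside a line, so $c_j=0$.

\emph{Two vectors and $n-2$ scalars.} Let the vectors have momenta $p_1,p_2$.
The vertex is
\begin{equation}
(a-w\,p_1\cdot p_2)\,\varepsilon_1\cdot\varepsilon_2
+w\,(p_1\cdot\varepsilon_2)(p_2\cdot\varepsilon_1)
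+\tilde w\,\epsilon_{\mu\nu\rho\sigma}\,
p_1^\mu\varepsilon_1^\nu p_2^\rho\varepsilon_2^\sigma ,
\label{VV}
\end{equation}
with arbitrary $\varepsilon_i\perp p_i$. Up to non-zero factors, $a,w,\tilde w$
are the Taylor coefficients of $A_{\hat a\hat b},E,\tilde E$, and $a$ is absent
if either vector is massless. The plane of $p_1,p_2$ is not totally null, since
$q^2\ne0$ for $n=2$ and $p_1\cdot p_2\ne0$ for $n\ge3$. Hence there is a vector
$e$ with $e^2\ne0$ orthogonal to both momenta, and it lies outside their plane.

The choice $\varepsilon_1=\varepsilon_2=e$ gives $a=w\,p_1\cdot p_2$, which
removes the first term of (\ref{VV}). The three-dimensional space
$\mathrm{span}(p_1,p_2,e)$ cannot equal both $p_1^\perp$ and $p_2^\perp$.
Suppose that it differs from $p_2^\perp$. Taking $\varepsilon_1=e$ and
$\varepsilon_2$ outside this space gives $\tilde w=0$. Finally, $p_1$ and $p_2$
are independent, so both $p_1\cdot\varepsilon_2$ and $p_2\cdot\varepsilon_1$ can
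be made non-zero. Thus $w=0$ and $a=0$.

\emph{Two fermions and $n-2$ scalars.} In Majorana notation the vertex is
$\bar v(p_2)\Gamma u(p_1)$, where $\Gamma=\nu P_L+\nu^*P_R$ and $\nu$ is the
Taylor coefficient of $N$. It vanishes for all spins, so
$(\sla{p}_2-m_2)\Gamma(\sla{p}_1+m_1)=0$. The part even in the Dirac matrices is
\begin{equation}
(\nu P_R+\nu^*P_L)\,\sla{p}_2\sla{p}_1=m_1m_2\,\Gamma .
\end{equation}
If $\nu\ne0$, then $\sla{p}_2\sla{p}_1$ is a combination of $1$ and $\gamma_5$.
This is impossible for independent momenta, so $\nu=0$.

These four cases cover all the terms of (\ref{class}). Hence all Taylor
coefficients vanish, and analyticity and gauge invariance give $O=0$.

\section{Appendix 2}
\textbf{The one-loop $b\to s\,r$ amplitude.}

Put $p=p_b+p_s$, $q=p_b-p_s$, $M_\pm=m_bP_R\pm m_sP_L$ and $x_i=m_i^2/m_W^2$ for
$i=u,c,t$. To leading order in the external momenta, and up to an overall phase,
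Eqs.~(13) and (14) of \cite{DGT} state that
\begin{equation}
\langle s|T^{\mu\nu}|b\rangle=\frac{G_F}{16\sqrt2\,\pi^2}\sum_iV_{is}^*V_{ib}\,
\bar u_s\big[g_a(x_i)\,t^{\mu\nu}
+g_b(x_i)(q^2\eta^{\mu\nu}-q^\mu q^\nu)M_+\big]u_b ,
\end{equation}
where
\begin{align*}
t^{\mu\nu}={}&\big[(p\cdot q)(\gamma^\mu q^\nu+\gamma^\nu q^\mu)
-q^2(\gamma^\mu p^\nu+\gamma^\nu p^\mu)\big]P_L\\
&+\big[p^\mu q^\nu+p^\nu q^\mu-2(p\cdot q)\eta^{\mu\nu}\big]M_-,\\
g_a(x)={}&\frac{44-194x+243x^2-98x^3+5x^4+6x(2-15x+10x^2)\ln x}{36(x-1)^4},\\
g_b(x)={}&\frac{8-14x+21x^2-14x^3-x^4+2x(4+3x+2x^3)\ln x}{6(x-1)^4}.
\end{align*}
Between the spinors, $\sla{p}P_L\to M_+$ and $\sla{q}P_L\to M_-$. Therefore
$t^\mu_\mu\to-2q^2M_+-4(p\cdot q)M_-$, with $p\cdot q=m_b^2-m_s^2$.

For $u$ and $c$ we may set $x_i=0$ in the trace, although the external momenta
are not small compared with their masses. At order $G_F$, a non-polynomial
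dependence on the momenta could arise only from a light-quark loop joining a
$V-A$ current to $T$. Its vector part vanishes by charge conjugation and its
axial part by parity.

Define $\bar g_{a,b}=g_{a,b}(x_t)-g_{a,b}(0)$, where $g_a(0)=11/9$ and
$g_b(0)=4/3$. Unitarity of the quark mixing matrix then gives, for $m_s=0$,
\begin{equation}
\langle s|T|b\rangle=\frac{G_FV_{ts}^*V_{tb}}{16\sqrt2\,\pi^2}
\big[m_r^2(3\bar g_b-2\bar g_a)-4m_b^2\,\bar g_a\big]\,m_b\,\bar u_sP_Ru_b .
\end{equation}
Since $\kappa=6m_t^2\,G_FV_{ts}^*V_{tb}/(16\sqrt2\,\pi^2)$, this gives
(\ref{ratio}). At $x_t=4$,
\[
\bar g_a=\frac{2448\ln4-1836}{2916}-\frac{11}{9}\approx-0.688,\qquad
\bar g_b=\frac{1152\ln4-864}{486}-\frac43\approx0.175 .
\]

\end{document}
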